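\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^{\intercal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\mathrm{Err}}

\title{A short proof of the convergence rate for the discrete time
approximation of BSDEs with nonpositive jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

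\begin{abstract}
Kharroubi, Langren\'e and Pham discretized the backward stochastic differential
equation (BSDE) with nonpositive jumps that represents a degenerate
Hamilton--Jacobi--Bellman (HJB) equation. For a grid of modulus $|\pi|$, their error is of
order $|\pi|^{1/2}$ on one side. On the other side it is of order $|\pi|^{1/10}$, or
$|\pi|^{1/6}$ for a standard control problem. We give a short and elementary proof of
these bounds, based on an explicit classical supersolution built from the scheme. It uses
no viscosity solutions, no switching systems and no auxiliary problem with shaken
coefficients. It gives the exponent $1/4$ in place of both $1/10$ and $1/6$, on arbitrary
grids, and without convexity of the driver.
\end{abstract}

\section{Introduction}

This note concerns the time discretization of the HJB equation
\begin{equation}\label{HJB}
\sup_{a\in A}\big[\Lc^a v+f(x,a,v)\big]=0\ \text{ on }[0,T)\times\R^d,
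\qquad v(T,\cdot)=g,
\end{equation}
where $\Lc^a v=\partial_t v+b(x,a)\cdot D_xv+\frac12\tr(\sigma\sigma\trans(x,a)D_x^2v)$,
the set $A$ is compact, and $\sigma$ may degenerate. Kharroubi and Pham \cite{KP} replace
the control by a pure jump process $I$, which moves to the mark of each atom of a Poisson
random measure $\mu$:
\begin{equation}\label{forward}
dX_t=b(X_t,I_t)\,dt+\sigma(X_t,I_t)\,dW_t,\qquad dI_t=\int_A(a-I_{t^-})\,\mu(dt,da).
\end{equation}
They show that $Y_t=v(t,X_t)$ is the minimal solution of the BSDE with nonpositive jumps
\begin{equation}\label{BSDE}
\left\{\begin{aligned}
Y_t&=g(X_T)+\int_t^Tf(X_s,I_s,Y_s)\,ds+K_T-K_t\\
&\qquad-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_AU_s(a)\,\tilde\mu(ds,da),\\
U_t(a)&\le0 .
\end{aligned}\right.
\end{equation}

Kharroubi, Langren\'e and Pham \cite{KLP} derive from this a scheme on a grid
$\pi=\{0=t_0<\dots<t_n=T\}$. Put $h_k=t_{k+1}-t_k$, $|\pi|=\max_kh_k$ and
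\[
\xi_k(x,a)=b(x,a)h_k+\sigma(x,a)(W_{t_{k+1}}-W_{t_k}).
\]
In Markovian form, their scheme starts from $\bar v_n=\bar\vartheta_n=g$ and computes
\begin{equation}\label{scheme}
\bar\vartheta_k(x,a)=\E\big[\bar v_{k+1}(x+\xi_k(x,a))\big]
+h_kf\big(x,a,\bar\vartheta_k(x,a)\big),\qquad
\bar v_k(x)=\max_{a\in A}\bar\vartheta_k(x,a).
\end{equation}
Then $Y_{t_k}$ is approximated by $\bar v_k(\bar X_{t_k})$, where $\bar X$ is the Euler
scheme of $X$.

The main result of \cite{KLP} consists of Theorems 4.1 and 5.1 and Corollary 5.1 there (we
use the numbering of the 2013 preprint). It involves an intermediate process $Y^\pi$, for
which the jump constraint acts only at the grid times. For Lipschitz data, the scheme is
within $C|\pi|^{1/2}$ of $Y^\pi$ in $L^2$, and $Y^\pi\le Y$. If the data are also bounded
and $f$ is convex in $y$, then $Y-Y^\pi\le C|\pi|^{1/10}$, and the exponent becomes $1/6$
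when $f$ does not depend on $y$. We prove all these statements, the last two in the
stronger form
\[
0\le Y_t-Y_t^\pi\le C|\pi|^{1/4}.
\]
The negative part of the total error is therefore of order $|\pi|^{1/2}$, and its positive
part is of order $|\pi|^{1/4}$. Three hypotheses of \cite{KLP} are not needed: the
convexity of $f$, the boundedness of $n|\pi|$, and the comparison principle for
\eqref{HJB}. We do not discuss the component $Z$.

The difficult estimate is the upper bound on $Y$. In \cite{KLP}, the exponent $1/10$ rests
on the switching systems of Barles and Jakobsen \cite{BJ07}, and the exponent $1/6$ on
Krylov's theorem on piecewise constant policies \cite{K99}. Jakobsen, Picarelli and
Reisinger \cite{JPR} later raised Krylov's exponent to $1/4$, an order obtained before for
semi-Lagrangian schemes in \cite{DJ}. Thus, for uniform grids and $f$ independent of $y$,
the exponent $1/4$ is not new, and \cite{JPR} is the shortest route to it that we know.
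That proof introduces a control problem with coefficients shaken in time and space, and
takes its regularity and its dynamic programming principle from \cite{K99}. It then
mollifies the coefficients and the value function in both variables, and treats the last
time step separately. Picarelli and Reisinger \cite{PR}, and recently Javeed and Milz
\cite{JM}, shake the Euler recursion and mollify it in space in order to compare it with
other discrete recursions. Blessing, Jiang, Kupper and Liang \cite{BJKL} avoid shaking for
schemes that almost commute with translations, in a sense which generally fails when
$\sigma$ depends on $x$.

We keep the strategy of Krylov \cite{K99} and of Barles and Jakobsen \cite{BJ02}, which is
to regularize the approximate value function into a supersolution of \eqref{HJB}. Here the
regularization is the explicit formula
\begin{equation}\label{formula}
w_k=\rho_\eps*u_k,\qquad
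u_k(y)=\min_{z\in\R^d}\Big\{\bar v_k(z)+\frac{|y-z|^2}{\eps}\Big\},\qquad
\eps=|\pi|^{1/4},
\end{equation}
followed by linear interpolation in time. The inf-convolution $u_k$ takes the place of the
shaken problem. It is a classical tool \cite{LL}, also in combination with mollification
\cite{I}, and in discrete time the property we need follows by expanding a square. The
kernel $\rho_\eps$ is chosen so that it stays nonnegative under a small perturbation by its
own derivatives. This makes smoothing in time unnecessary, and is the reason why any grid
is allowed. To our knowledge this last device is new in this context.

The two other estimates also have direct proofs. The inequality $Y^\pi\le Y$ comes from the
fact that $Y$ cannot jump upwards. The comparison of $Y^\pi$ with the scheme is a backward
induction on deterministic functions evaluated at two different points. It replaces the
nested essential suprema of \cite{KLP}, and the bounds on the martingale integrands that
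\cite{KLP} takes from \cite{BE}. Besides standard stochastic calculus, we use only the
existence of the minimal solution, which is needed to state the result.

Section \ref{secforward} collects one-step estimates for the forward process. Section
\ref{secBSDE} defines $Y^\pi$ and shows that it lies below $Y$. Section \ref{secscheme}
compares $Y^\pi$ with the scheme. Section \ref{secrate} proves the upper bound, and deduces
the total error and a nearly optimal control.

\section{The forward process and its Euler step}\label{secforward}

Let $A\subset\R^q$ be compact, and let $\lambda$ be a finite measure on $A$ with full
support. Let $W$ be a $d$-dimensional Brownian motion, and $\mu$ an independent Poisson
random measure on $\R_+\times A$ with intensity $dt\,\lambda(da)$ and compensated measure
$\tilde\mu$. We work in their augmented natural filtration. The first two assumptions below
are always in force. The third is in force only where we say so.

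\medskip
\noindent\textbf{(H1)} The functions $b:\R^d\times A\to\R^d$ and
$\sigma:\R^d\times A\to\R^{d\times d}$ are Lipschitz.

\smallskip
\noindent\textbf{(H2)} The functions $f:\R^d\times A\times\R\to\R$ and $g:\R^d\to\R$ are
Lipschitz. We write $L$ for the Lipschitz constant of $f$ in its last variable.

\smallskip
\noindent\textbf{(HB)} The functions $b$, $\sigma$, $f(\cdot,\cdot,0)$ and $g$ are bounded.
\medskip

To treat bounded and unbounded data together, set $m(x)=1$ when \textbf{(HB)} is assumed,
and $m(x)=(1+|x|^2)^{1/2}$ otherwise. In both cases $m$ is $1$-Lipschitz and
\[
|b(x,a)|+|\sigma(x,a)|+|f(x,a,0)|+|g(x)|\le Cm(x).
\]
Constants $C$ depend only on $T,d,A,\lambda(A),b,\sigma,f,g$, and also on $X_0$ in moment
bounds for the processes started from the deterministic point $(X_0,I_0)$. They never
depend on the grid.

Write $(X^{t,x,a},I^{t,a})$ for the solution of \eqref{forward} started from $(x,a)$ at time
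$t$. The process $I$ jumps in $(t,s]$ with probability at most $\lambda(A)(s-t)$. With the
usual moment bounds for $X$, this gives, for $t\le s\le T$,
\begin{equation}\label{moments}
\E\big[|X_s^{t,x,a}-x|^2+|I_s^{t,a}-a|^2\big]\le C(s-t)m(x)^2,\qquad
\E\big[m(X_s^{t,x,a})^2\big]\le e^{C(s-t)}m(x)^2 .
\end{equation}
The Euler scheme is $\bar X_0=X_0$,
$\bar X_{t_{k+1}}=\bar X_{t_k}+\xi_k(\bar X_{t_k},I_{t_k})$. We measure its distance to $X$
with
\[
\Phi(x,y)=\big(|x-y|^2+|\pi|\,m(y)^2\big)^{1/2}.
\]
Since $m$ is Lipschitz, $|\pi|^{1/2}m(x)\le C\Phi(x,y)$. Hence \eqref{moments} gives
\begin{equation}\label{inside}
\E\big[\Phi(X_s^{t_k,x,a},y)^2+|I_s^{t_k,a}-a|^2\big]\le C\Phi(x,y)^2,
\qquad s\in[t_k,t_{k+1}].
\end{equation}

\begin{Lemma}\label{lemstep}
For all $k<n$, $x,y,z\in\R^d$ and $a\in A$,
\begin{align}
\E\big[|y+\xi_k(x,a)-z-\xi_k(z,a)|^2\big]&\le(1+h_k)|y-z|^2+Ch_k|x-z|^2,\label{step1}\\
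\E\big[m(y+\xi_k(y,a))^2\big]&\le(1+Ch_k)\,m(y)^2,\label{step2}\\
\E\big[\Phi\big(X_{t_{k+1}}^{t_k,x,a},\,y+\xi_k(y,a)\big)^2\big]
&\le(1+Ch_k)\,\Phi(x,y)^2.\label{step3}
\end{align}
\end{Lemma}

\begin{proof}
Let $p\in\R^d$, let $\beta,\gamma$ be square integrable progressive processes, and put
$\zeta=\int\beta_s\,ds+\int\gamma_s\,dW_s$, with all integrals over $[t_k,t_{k+1}]$. Since
$2p\cdot\E\zeta\le h_k|p|^2+\E\int|\beta_s|^2ds$, expanding the square gives
\[
\E|p+\zeta|^2\le(1+h_k)|p|^2+C\,\E\int\big(|\beta_s|^2+|\gamma_s|^2\big)ds .
\]
With constant $\beta$ and $\gamma$, this yields \eqref{step1} and \eqref{step2}. Now take
$p=x-y$ and $(\beta_s,\gamma_s)=(b,\sigma)(X_s^{t_k,x,a},I_s^{t_k,a})-(b,\sigma)(y,a)$. By
\eqref{inside}, the last term is at most $Ch_k\Phi(x,y)^2$. Adding $|\pi|$ times
\eqref{step2} gives \eqref{step3}.
\end{proof}

Iterating \eqref{step3} with the Markov property, we obtain the strong error of the Euler
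scheme:
\begin{equation}\label{euler}
\E\big[\Phi(X_{t_k},\bar X_{t_k})^2\big]\le e^{CT}\Phi(X_0,X_0)^2\le C|\pi|,\qquad k\le n.
\end{equation}

\section{Continuously and discretely jump-constrained BSDEs}\label{secBSDE}

In a solution $(Y,Z,U,K)$ of \eqref{BSDE}, the process $Y$ is c\`adl\`ag and adapted with
$\E\sup_t|Y_t|^2<\infty$, and $Z,U$ are predictable and square integrable. The process $K$
is c\`adl\`ag, predictable and nondecreasing, with $K_0=0$ and $\E K_T^2<\infty$. The
constraint holds $d\P\otimes dt\otimes\lambda(da)$-a.e. Under \textbf{(H1)}--\textbf{(H2)}
there is a unique minimal solution, that is, one with $Y\le Y'$ for every solution
$(Y',Z',U',K')$; see \cite[Theorem 2.1 and Section 3]{KP}. From now on $(Y,Z,U,K)$ denotes
this solution.

The same holds on $[t,T]$ for the forward process $(X^{t,x,a},I^{t,a})$, and the function
$v$ of \cite{KP,KLP} is given by $v(t,x)=Y_t^{t,x,a}$. The Feynman--Kac formula of
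\cite{KP} says that this number does not depend on $a$ and solves \eqref{HJB}. No proof
below uses that formula.

We now define the discretely constrained equation. Set
$v_n^\pi=\vartheta^\pi(T,\cdot,a)=g$. For $k=n-1,\dots,0$ and $t\in[t_k,t_{k+1})$, let
\begin{equation}\label{theta}
\begin{aligned}
\vartheta^\pi(t,x,a)&=\E\Big[v_{k+1}^\pi(X_{t_{k+1}}^{t,x,a})+\int_t^{t_{k+1}}
f\big(X_s^{t,x,a},I_s^{t,a},\vartheta^\pi(s,X_s^{t,x,a},I_s^{t,a})\big)ds\Big],\\
v_k^\pi(x)&=\max_{a\in A}\vartheta^\pi(t_k,x,a).
\end{aligned}
\end{equation}
On each interval, the first equation has a unique continuous solution with
$\vartheta^\pi/m$ bounded. Indeed, its right side preserves this class, because the forward
process is $L^2$-continuous in its initial data. By \eqref{moments}, it is a contraction
for the norm $\sup e^{rt}|\vartheta|/m$ when $r$ is large. Let $v^\pi(t,x,a)$ equal
$v_k^\pi(x)$ if $t=t_k$, and $\vartheta^\pi(t,x,a)$ if $t\notin\pi$. Put
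\[
\Yc_t^\pi=\vartheta^\pi(t,X_t,I_t),\qquad Y_t^\pi=v^\pi(t,X_t,I_t).
\]
By the Markov property and martingale representation, $\Yc^\pi$ solves on $[t_k,t_{k+1})$
the unconstrained BSDE with driver $f$ and terminal value $Y_{t_{k+1}}^\pi$. So these are
the processes and functions of \cite[Section 3]{KLP}. There, \eqref{theta} is written in
the equivalent form of an integro-differential equation (see \cite{BBP}).

\begin{Lemma}\label{lemgrowth}
We have $|\vartheta^\pi(t,x,a)|\le Cm(x)$ on $[0,T]\times\R^d\times A$.
\end{Lemma}

\begin{proof}
Let $N(t)=1+\sup_{x,a}|\vartheta^\pi(t,x,a)|/m(x)$. For $t\in[t_k,t_{k+1})$,
\eqref{theta} and \eqref{moments} give
$N(t)\le e^{Ch_k}N(t_{k+1})+C\int_t^{t_{k+1}}N(s)\,ds$. By Gronwall's lemma,
$N(t)\le e^{Ch_k}N(t_{k+1})$ with a larger $C$. Hence $N\le e^{CT}N(T)$.
\end{proof}

\begin{Proposition}\label{proplower}
Almost surely, $\Yc_t^\pi\le Y_t^\pi\le Y_t$ for all $t\in[0,T]$.
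\end{Proposition}

\begin{proof}
The first inequality holds by definition, and $Y_T^\pi=Y_T$. Assume that
$Y_{t_{k+1}}^\pi\le Y_{t_{k+1}}$. Write
$f(X_s,I_s,Y_s)-f(X_s,I_s,\Yc_s^\pi)=\beta_s(Y_s-\Yc_s^\pi)$ with $|\beta_s|\le L$. As $K$ is
nondecreasing, $\exp(\int_{t_k}^t\beta_sds)(Y_t-\Yc_t^\pi)$ is a supermartingale on
$[t_k,t_{k+1}]$, where $\Yc^\pi$ is given its terminal value $Y_{t_{k+1}}^\pi$ at the right
endpoint. Its final value is nonnegative, so
\begin{equation}\label{above}
Y_t\ge\vartheta^\pi(t,X_t,I_t),\qquad t\in[t_k,t_{k+1}).
\end{equation}

It remains to show that $Y_{t_k}\ge v_k^\pi(X_{t_k})$. By the compensation formula, a
nonnegative predictable field vanishes $d\P\otimes dt\otimes\lambda(da)$-a.e.\ if and only
if it vanishes a.s.\ at every atom $(\tau,\iota)$ of $\mu$. Applied to $U_+$, this gives
$Y_\tau-Y_{\tau^-}\le U_\tau(\iota)\le0$. Since $I_\tau=\iota$, \eqref{above} then shows
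that the predictable field
\[
\big(\vartheta^\pi(t,X_t,a)-Y_{t^-}\big)_+\,,\qquad t\in(t_k,t_{k+1}),\ a\in A,
\]
vanishes at every atom. It therefore vanishes almost everywhere. As $\vartheta^\pi$ is
continuous and $\lambda$ has full support, a.s.\ we have
$Y_{t^-}\ge\max_a\vartheta^\pi(t,X_t,a)$ for a.e.\ $t\in(t_k,t_{k+1})$. Letting
$t\downarrow t_k$ along such times completes the induction.
\end{proof}

\section{Approximation scheme for the discretely constrained BSDE}\label{secscheme}

The recursion \eqref{scheme} is implicit, so whenever it appears we assume $L|\pi|\le1/2$.
Then $y\mapsto y-h_kf(x,a,y)$ is an increasing bijection of $\R$ with Lipschitz inverse,
and $\bar\vartheta_k$ is well defined and continuous. The scheme of \cite{KLP} produces
\[
\bar\Yc_{t_k}^\pi=\bar\vartheta_k(\bar X_{t_k},I_{t_k}),\qquad
\bar Y_{t_k}^\pi=\bar v_k(\bar X_{t_k}).
\]
Any element of $\Vc_k=\{\bar Y_{t_k}^\pi,\bar\Yc_{t_k}^\pi,\bar Y_{t_{k+1}}^\pi\}$ may serve
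as the approximation on $[t_k,t_{k+1}]$.

\begin{Theorem}\label{thmscheme}
For all $k<n$, $t\in[t_k,t_{k+1}]$ and $V\in\Vc_k$, we have
$\E\big[|Y_t^\pi-V|^2\big]\le C|\pi|$.
\end{Theorem}

This contains \cite[Theorem 5.1]{KLP}. We deduce it from two lemmas on deterministic
functions.

\begin{Lemma}\label{lemreg}
The functions $\bar v_k$ are $C$-Lipschitz and satisfy $|\bar v_k|\le Cm$. Moreover, for
$k<n$,
\begin{equation}\label{onestep}
|\bar\vartheta_k(x,a)-\bar v_{k+1}(x)|+|\bar v_k(x)-\bar v_{k+1}(x)|\le C|\pi|^{1/2}m(x).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ell_k$ be the Lipschitz constant of $\bar v_k$, and let
$N_k=\sup|\bar\vartheta_k|/m$. Using \eqref{step1} with $x=y$, and then \eqref{step2}, in
\eqref{scheme}, we get
\[
(1-Lh_k)\ell_k\le(1+Ch_k)\ell_{k+1}+Ch_k,\qquad (1-Lh_k)N_k\le(1+Ch_k)N_{k+1}+Ch_k .
\]
Since $(1-Lh_k)^{-1}\le1+2Lh_k$ and $\sum_kh_k=T$, both sequences are bounded by some $C$.
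Then $|\bar\vartheta_k(x,a)-\bar v_{k+1}(x)|\le C\,\E|\xi_k(x,a)|+Ch_km(x)\le
C|\pi|^{1/2}m(x)$. Maximizing over $a$ gives the bound for $\bar v_k-\bar v_{k+1}$.
\end{proof}

\begin{Lemma}\label{lemcompare}
For all $x,y\in\R^d$ and $a\in A$,
\begin{align}
|v_k^\pi(x)-\bar v_k(y)|&\le C\Phi(x,y),&&k\le n,\label{comp1}\\
|\vartheta^\pi(t,x,a)-\bar v_{k+1}(x)|&\le C|\pi|^{1/2}m(x),
&&k<n,\ t\in[t_k,t_{k+1}).\label{comp2}
\end{align}
\end{Lemma}

\begin{proof}
Suppose that $|v_{k+1}^\pi(x)-\bar v_{k+1}(y)|\le c\,\Phi(x,y)$ for all $x,y$ and some
$c\ge1$. This is true for $k+1=n$, because $g$ is Lipschitz. The constants $C$ below do not
depend on $c$. For $t\in[t_k,t_{k+1})$, \eqref{theta}, Lemma \ref{lemgrowth} and
\eqref{moments} give
\begin{equation}\label{comp3}
|\vartheta^\pi(t,x,a)-\bar v_{k+1}(x)|\le c\,\E\,\Phi(X_{t_{k+1}}^{t,x,a},x)+Ch_km(x)
\le Cc\,|\pi|^{1/2}m(x).
\end{equation}
With Lemma \ref{lemreg}, this implies
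$|\vartheta^\pi(t,x,a')-\bar\vartheta_k(y,a)|\le Cc\,\Phi(x,y)$ for all $x,y,a,a'$. We use
this bound inside $f$ when subtracting \eqref{scheme} from \eqref{theta}. Writing $(X,I)$
for $(X^{t_k,x,a},I^{t_k,a})$, we find
\begin{align*}
|\vartheta^\pi(t_k,x,a)-\bar\vartheta_k(y,a)|
&\le c\,\E\,\Phi\big(X_{t_{k+1}},y+\xi_k(y,a)\big)
+Cc\int_{t_k}^{t_{k+1}}\E\big[\Phi(X_s,y)+|I_s-a|\big]ds\\
&\le(1+Ch_k)\,c\,\Phi(x,y),
\end{align*}
by \eqref{step3} and \eqref{inside}. Maximizing over $a$ gives the induction hypothesis at
step $k$, with $(1+Ch_k)c$ in place of $c$. So $c$ grows by a factor of at most $e^{CT}$ in
total. This proves \eqref{comp1}, and \eqref{comp3} becomes \eqref{comp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmscheme}]
Lemma \ref{lemcompare} gives $|Y_t^\pi-\bar v_{k+1}(X_t)|\le C|\pi|^{1/2}m(X_t)$ on
$[t_k,t_{k+1}]$. By \eqref{onestep},
$|V-\bar v_{k+1}(\bar X_{t_j})|\le C|\pi|^{1/2}m(\bar X_{t_j})$ for $j=k$ or $j=k+1$. As
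$\bar v_{k+1}$ is $C$-Lipschitz,
\[
|Y_t^\pi-V|\le C\big(|\pi|^{1/2}m(X_t)+|X_t-X_{t_j}|+\Phi(X_{t_j},\bar X_{t_j})\big).
\]
Each term has second moment at most $C|\pi|$, by \eqref{moments} and \eqref{euler}.
\end{proof}

\section{Convergence to the minimal solution}\label{secrate}

\subsection{Rate of convergence}

\begin{Theorem}\label{thmrate}
Assume \textbf{\textup{(HB)}}. For every grid $\pi$, almost surely,
\[
0\le Y_t-Y_t^\pi\le Y_t-\Yc_t^\pi\le C|\pi|^{1/4},\qquad 0\le t\le T.
\]
Likewise, for all $(t,x,a)\in[0,T]\times\R^d\times A$,
\[
0\le v(t,x)-v^\pi(t,x,a)\le v(t,x)-\vartheta^\pi(t,x,a)\le C|\pi|^{1/4}.
\]
\end{Theorem}

We first record the consequence for the two sides of the total error,
\[
\Err_\pm^\pi(Y)=\max_{k<n}\ \sup_{t\in[t_k,t_{k+1}]}\ \max_{V\in\Vc_k}\
\E\big[(Y_t-V)_\pm^2\big]^{1/2}.
\]

\begin{Corollary}\label{cortotal}
We have $\Err_-^\pi(Y)\le C|\pi|^{1/2}$. Under \textbf{\textup{(HB)}}, we also have
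$\Err_+^\pi(Y)\le C|\pi|^{1/4}$.
\end{Corollary}

\begin{proof}
Proposition \ref{proplower} gives $(Y_t-V)_-\le|Y_t^\pi-V|$, and Theorem \ref{thmrate} gives
$(Y_t-V)_+\le C|\pi|^{1/4}+|Y_t^\pi-V|$. Now apply Theorem \ref{thmscheme}.
\end{proof}

\begin{Remark}
Assumption \textbf{(HB)} is (H1$'$) and (H2$'$) of \cite{KLP} with the convexity removed.
The errors defined there are at most $\sqrt3$ times ours. Since $|\pi|\le T$, Theorem
\ref{thmrate} and Corollary \ref{cortotal} imply Theorem 4.1 and Corollary 5.1 of
\cite{KLP}, with both exponents $1/10$ and $1/6$.
\end{Remark}

From now on we assume \textbf{(HB)}, so that $m=1$, and we set $\eps=|\pi|^{1/4}$. Let $u_k$
be the inf-convolution in \eqref{formula}. It is the infimum over $e\in\R^d$ of the
$C$-Lipschitz functions $y\mapsto\bar v_k(y-e)+|e|^2/\eps$, so it is $C$-Lipschitz. A
minimizer $z$ for $u_k(y)$ satisfies $|y-z|^2/\eps\le\bar v_k(y)-\bar v_k(z)\le C|y-z|$.
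Therefore
\begin{equation}\label{moreau}
|y-z|\le C\eps,\qquad 0\le\bar v_k-u_k\le C\eps .
\end{equation}
Put $f_k(x,a)=f(x,a,\bar v_k(x))$, which is $C$-Lipschitz in $x$. The next lemma says that
$(u_k)$ is almost a supersolution of the scheme at $y$, even if the coefficients are
evaluated at another point $x$.

\begin{Lemma}\label{lemmoreau}
For all $k<n$, $x,y\in\R^d$ and $a\in A$,
\[
\E\big[u_{k+1}(y+\xi_k(x,a))\big]-u_k(y)+h_kf_k(x,a)
\le Ch_k\Big(\eps+\frac{|x-y|^2}{\eps}\Big).
\]
\end{Lemma}

\begin{proof}
Let $z$ be a minimizer for $u_k(y)$. Since $\bar\vartheta_k(z,a)\le\bar v_k(z)$ and
$r\mapsto r-h_kf(z,a,r)$ is increasing, \eqref{scheme} gives
$\E[\bar v_{k+1}(z+\xi_k(z,a))]\le\bar v_k(z)-h_kf_k(z,a)$. Take $z+\xi_k(z,a)$ as a
competitor in the minimum defining $u_{k+1}$, and apply \eqref{step1}:
\begin{align*}
\E\big[u_{k+1}(y+\xi_k(x,a))\big]
&\le\E\big[\bar v_{k+1}(z+\xi_k(z,a))\big]
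+\frac1\eps\,\E\big[|y+\xi_k(x,a)-z-\xi_k(z,a)|^2\big]\\
&\le u_k(y)-h_kf_k(z,a)+\frac{Ch_k}{\eps}\big(|y-z|^2+|x-z|^2\big).
\end{align*}
Finally, $|f_k(x,a)-f_k(z,a)|\le C|x-z|\le C(\eps+|x-z|^2/\eps)$, while $|y-z|\le C\eps$ and
$|x-z|\le|x-y|+C\eps$ by \eqref{moreau}.
\end{proof}

\begin{Proposition}\label{propsuper}
There is a constant $C_0$ with the following property. For every grid $\pi$ there is a
bounded continuous function $w$ on $[0,T]\times\R^d$, affine in $t$ on each $[t_k,t_{k+1}]$
and smooth in $x$ with bounded derivatives, such that for all $x\in\R^d$ and $a\in A$,
\begin{align}
|w(t,x)-\vartheta^\pi(t,x,a)|&\le C_0\eps,&&t\in[0,T],\label{close}\\
\Lc^aw(t,x)+f(x,a,w(t,x))&\le C_0\eps,&&t\in[0,T]\setminus\pi.\label{super}
\end{align}
\end{Proposition}

\begin{proof}
If $\eps$ exceeds a fixed positive threshold, then $w=0$ works by Lemma \ref{lemgrowth}. So
we may assume that $\eps$ is small, and in particular that $\eps\le1$ and $L|\pi|\le1/2$.

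\smallskip
\noindent\textbf{Step 1.} \emph{Construction.}
Let $\rho$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|x|^2})$. All
derivatives of $\sqrt{1+|x|^2}$ of positive order are bounded, so
\begin{equation}\label{kernel}
|D^j\rho|\le C_j\,\rho,\qquad j\ge1 .
\end{equation}
Set $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $w_k=\rho_\eps*u_k$. Since $u_k$ is
$C$-Lipschitz, $|w_k-u_k|\le C\eps$ and $|D^jw_k|\le C_j\eps^{1-j}$ for $j\ge1$. Define
\[
w(t,\cdot)=\frac{s}{h_k}\,w_k+\Big(1-\frac{s}{h_k}\Big)w_{k+1},\qquad
s=t_{k+1}-t\in[0,h_k].
\]
By \eqref{moreau} and \eqref{onestep}, $w(t,\cdot)$ is within $C\eps$ of both $\bar v_k$ and
$\bar v_{k+1}$. Then \eqref{close} follows from \eqref{comp2} for $t<T$, and from
$\bar v_n=g$ for $t=T$.

\smallskip
\noindent\textbf{Step 2.} \emph{An identity for frozen coefficients.}
Fix $t\in(t_k,t_{k+1})$, $x$ and $a$. On functions of $y\in\R^d$, define
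\[
G\varphi=b(x,a)\cdot D\varphi+\tfrac12\tr\big(\sigma\sigma\trans(x,a)D^2\varphi\big),\qquad
P\varphi(y)=\E\big[\varphi(y+\xi_k(x,a))\big].
\]
These operators are translation invariant, and they commute with each other and with
convolutions. It\^o's formula, applied once and twice, gives
$\|(P-1)\varphi\|_\infty\le h_k\|G\varphi\|_\infty$ and
$\|(P-1-h_kG)\varphi\|_\infty\le\frac12h_k^2\|G^2\varphi\|_\infty$. At the point $y=x$ we have
\begin{equation}\label{identity}
\begin{aligned}
h_k\,\Lc^aw(t,x)&=w_{k+1}-w_k+s\,Gw_k+(h_k-s)\,Gw_{k+1}\\
&=(1-sG)(Pw_{k+1}-w_k)+R,
\end{aligned}
\end{equation}
where $R=s(P-1)Gw_{k+1}-(P-1-h_kG)w_{k+1}$. Since $b,\sigma$ are bounded and
$h_k\le\eps^4$,
\[
|R|\le\tfrac32h_k^2\,\|G^2w_{k+1}\|_\infty\le Ch_k^2\eps^{-3}\le Ch_k\eps .
\]

\smallskip
\noindent\textbf{Step 3.} \emph{Positivity of the kernel.}
The main term of \eqref{identity} is
\[
(1-sG)(Pw_{k+1}-w_k)=\kappa*(Pu_{k+1}-u_k),\qquad \kappa=\rho_\eps-s\,G\rho_\eps .
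\]
By \eqref{kernel}, $s|G\rho_\eps|\le C\eps^4\eps^{-2}\rho_\eps\le\rho_\eps$ for small
$\eps$, uniformly in $(t,x,a)$. Also $\int G\rho_\eps=0$. Hence $\kappa$ is a probability
density with $\kappa\le2\rho_\eps$, and its second moment is at most $C\eps^2$. We may
therefore integrate the inequality of Lemma \ref{lemmoreau} against $\kappa(x-y)\,dy$, which
gives
\[
\kappa*(Pu_{k+1}-u_k)(x)+h_kf_k(x,a)\le Ch_k\eps .
\]
With \eqref{identity}, this yields $\Lc^aw(t,x)+f(x,a,\bar v_k(x))\le C\eps$. Since
$|w(t,x)-\bar v_k(x)|\le C\eps$ and $f$ is Lipschitz, \eqref{super} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
By Proposition \ref{proplower}, only the upper bound remains. Let
$\bar w(t,x)=w(t,x)+C_0\eps\,e^{(L+1)(T-t)}$. Then $\bar w(T,\cdot)\ge g$ by \eqref{close}.
By \eqref{super}, for all $a\in A$ and $t\notin\pi$,
\begin{equation}\label{exact}
\Lc^a\bar w+f(x,a,\bar w)\le C_0\eps-C_0\eps\,e^{(L+1)(T-t)}\le0 .
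\end{equation}
As in \cite[Section 3]{KP}, such a function yields a solution of \eqref{BSDE}. Namely, take
$Y_t'=\bar w(t,X_t)$ for $t<T$, $Y_T'=g(X_T)$,
$Z_t'=\sigma\trans(X_t,I_{t^-})D_x\bar w(t,X_t)$, $U'=0$, and
\[
K_t'=-\int_0^t\big[\Lc^{I_r}\bar w(r,X_r)+f(X_r,I_r,Y_r')\big]dr
+\big(\bar w(T,X_T)-g(X_T)\big)\mathbf 1_{\{t=T\}} .
\]
All four processes are bounded, $K'$ is predictable and nondecreasing, and \eqref{BSDE}
holds by It\^o's formula. Minimality and \eqref{close} give
$Y_t\le Y_t'\le\Yc_t^\pi+C\eps$.

This argument and the proof of Proposition \ref{proplower} apply unchanged on $[t,T]$ to the
forward process started from any $(t,x,a)$, with the same function $\bar w$. Evaluating at
the initial time gives the second assertion.
\end{proof}

\subsection{A nearly optimal feedback control}

The application in \cite[Section 5.2]{KLP} inherits the exponent $1/4$. Suppose that
$f=f(x,a)$. For a progressive $A$-valued process $\alpha$, let $X^\alpha$ solve the first
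equation of \eqref{forward} with $\alpha$ in place of $I$, and put
$J(\alpha)=\E[\int_0^Tf(X_t^\alpha,\alpha_t)\,dt+g(X_T^\alpha)]$. Let $\hat a_k(x)$ be a Borel
maximizer of $\bar\vartheta_k(x,\cdot)$. Starting from $\hat X_0=X_0$, define
\[
\hat X_{k+1}=\hat X_k+\xi_k\big(\hat X_k,\hat a_k(\hat X_k)\big),\qquad
\hat\alpha_t=\hat a_k(\hat X_k)\ \text{ for }t\in[t_k,t_{k+1}).
\]

\begin{Corollary}
Under \textbf{\textup{(HB)}}, we have
$0\le\sup_\alpha J(\alpha)-J(\hat\alpha)\le C|\pi|^{1/4}$.
\end{Corollary}

\begin{proof}
It\^o's formula and \eqref{exact} give $J(\alpha)\le\bar w(0,X_0)$ for every $\alpha$, and
$\bar w(0,X_0)\le\bar v_0(X_0)+C\eps$ by \eqref{close} and \eqref{comp1}. Iterating
\eqref{scheme} gives
$\bar v_0(X_0)=\E[\sum_kh_kf(\hat X_k,\hat\alpha_{t_k})+g(\hat X_n)]$. The proofs of
\eqref{step3} and \eqref{euler} remain valid with $I$ replaced by $\hat\alpha$, which is
constant on each step. Hence $\E|X_t^{\hat\alpha}-\hat X_k|^2\le C|\pi|$ for
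$t\in[t_k,t_{k+1}]$, and so $|J(\hat\alpha)-\bar v_0(X_0)|\le C|\pi|^{1/2}$.
\end{proof}

\end{document}
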